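\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{conjecture}[theorem]{\sc Conjecture}

\begin{document}

\title[Centralizers of bounded rank]
{On Shumyatsky's theorem about centralizers of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shumyatsky showed that if the centralizers of all nontrivial elements of a profinite group $G$ have rank at most $r$, then $G$ is pro-$p$ or has finite rank. His proof rests on the classification of finite simple groups and on Khukhro's theorem about automorphisms that are almost regular in the sense of rank. We give a proof that needs neither and quotes only classical results. Allowing the classification, we also show that the rank in the second alternative is bounded in terms of $r$ alone.
\end{abstract}

\maketitle

\section{Introduction}

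Restrictions on centralizers often force a profinite group to be either small or close to a pro-$p$ group (see \cite{acn,shuthi,shuza}). Shumyatsky and Zalesskii \cite{shuza} proposed the following instance of this phenomenon.

\begin{conjecture}
A profinite group all of whose nontrivial elements have centralizers of finite rank is pro-$p$ or has finite rank.
\end{conjecture}

Here subgroups are closed, generation is topological, and a group has rank at most $r$ if each of its subgroups is $r$-generated. Let us say that a profinite group satisfies $\mathcal C(r)$ if the centralizer of each of its nontrivial elements has rank at most $r$. This condition passes to subgroups. The main result of \cite{shu} confirms the conjecture for such groups.

\begin{theorem}[Shumyatsky]\label{main}
If a profinite group $G$ satisfies $\mathcal C(r)$ for some positive integer $r$, then $G$ is a pro-$p$ group for some prime $p$ or $G$ has finite rank.
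\end{theorem}

In \cite{shu} this is deduced from two deep results. The Sylow subgroups are handled by Khukhro's theorem \cite{khukhro} on nilpotent groups with an automorphism of prime order whose fixed-point subgroup has given rank. The passage from the Sylow subgroups to $G$ is made by the theorem of Guralnick \cite{gu} and Lucchini \cite{lu}, which depends on the classification of finite simple groups.

Our aim is to prove Theorem \ref{main} without either result. In place of the first, we choose an open subgroup maximizing a weighted index and show, by linear algebra and Higman's theorem on fixed-point-free automorphisms, that it satisfies Lazard's criterion for finite rank. In place of the second, we use Jordan's theorem on finite linear groups. The Feit--Thompson theorem is not needed either. The argument takes more space than the deduction in \cite{shu}, but it also replaces the proofs of the two theorems quoted there.

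It is asked in \cite{shu}, with some scepticism, whether the rank in Theorem \ref{main} can be bounded by a function of $r$. Our proof, combined with the Guralnick--Lucchini theorem, shows that it can.

\begin{theorem}\label{main2}
If a profinite group $G$ satisfies $\mathcal C(r)$ and is not a pro-$p$ group for any prime $p$, then the rank of $G$ is bounded in terms of $r$ alone.
\end{theorem}

Section 2 lists the results that we quote. Theorem \ref{main} is proved in Section 3 and Theorem \ref{main2} in Section 4. Our reference for profinite groups is \cite{rz}.

\section{Preliminaries}

The letters $p$ and $q$ denote distinct primes, logarithms are to the base $p$, and $\pi(G)$ is the set of primes dividing the order of $G$. A quantity is ``$(x,y,\dots)$-bounded'' if it has an upper bound depending on $x,y,\dots$ only. The rank of an extension is at most the sum of the ranks of the kernel and the quotient, and an inverse limit of groups of rank at most $r$ has rank at most $r$.

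The following property of coprime action \cite[Proposition 2.3.16]{rz} will often be used without mention.

\begin{lemma}\label{cc}
If a pro-$q$ group $\langle a\rangle$ acts continuously on a pro-$p$ group $P$, and $N$ is an $a$-invariant normal subgroup, then $C_P(a)$ maps onto $C_{P/N}(a)$.
\end{lemma}

We need two bounds for groups of automorphisms.

\begin{lemma}\label{aut}
The following groups have $d$-bounded rank:
\begin{enumerate}
\item[(i)] a pro-$p$ group of automorphisms of an abelian pro-$p$ group of rank at most $d$;
\item[(ii)] a subgroup of $GL_d(\mathbb F_p)$ of order prime to $p$.
\end{enumerate}
\end{lemma}

For finite groups (i) is a lemma of P.~Hall (see \cite{rose}), and the general case follows by taking inverse limits. A group as in (ii) embeds in $GL_d(\mathbb C)$, so by Jordan's theorem it has an abelian normal subgroup of $d$-bounded index \cite[Theorems 15.13 and 14.12]{isaacs}. That subgroup is diagonalizable and hence has rank at most $d$.

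If $V$ is a right module for a Lie algebra $L$ and $X\subseteq L$, then $VX$ denotes the span of all $vx$ with $v\in V$ and $x\in X$. We put $VX^0=V$ and $VX^{k+1}=(VX^k)X$. A group acting on $L$ and $V$ is understood to act by automorphisms, with $(vx)^g=v^gx^g$.

Higman's theorem \cite{higman} (see also \cite{khbook}) says that a Lie ring with a fixed-point-free automorphism of prime order $q$ is nilpotent of class at most some number $h=h(q)$. We keep this notation. Applied to $V\rtimes L$, the theorem reads as follows.

\begin{theorem}\label{hig}
Let $a$ act on a Lie algebra $L$ and an $L$-module $V$. If $a^q=1$, $C_L(a)=0$ and $C_V(a)=0$, then $VL^h=0$.
\end{theorem}

The remaining facts are in \cite[Chapters 4, 9, 11 and 12]{ddms}. A pro-$p$ group of finite rank has a dimension. This is a nonnegative integer which is unchanged on passing to an open subgroup and drops on passing to a subgroup of infinite index. Such a group also has a uniform open normal subgroup. The latter is in a natural way a Lie algebra, free of finite rank over $\mathbb Z_p$, and its group law is given by the Campbell--Hausdorff formula.

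The Zassenhaus series of a finitely generated pro-$p$ group $N$ consists of the open characteristic subgroups
$$D_i=D_i(N)=\prod_{jp^k\geq i}\gamma_j(N)^{p^k}.$$
They satisfy $[D_i,D_j]\leq D_{i+j}$ and $D_i^p\leq D_{pi}$. Commutation makes $\bigoplus_i D_i/D_{i+1}$ a graded Lie algebra over $\mathbb F_p$. For $x\in D_i$ we have
\begin{equation}\label{ad}
\operatorname{ad}(x^pD_{pi+1})=(\operatorname{ad}(xD_{i+1}))^p.
\end{equation}
Lazard's criterion is used in the form given in \cite[Theorem 11.4]{ddms}.

\begin{theorem}\label{laz}
A finitely generated pro-$p$ group $N$ has finite rank if $D_i(N)=D_{i+1}(N)$ for some $i$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

We begin by observing that under $\mathcal C(r)$ a finite rank is automatically a bounded one.

\begin{lemma}\label{unif}
A pro-$p$ group $P$ of finite rank satisfying $\mathcal C(r)$ has rank at most some number $f(r)$ depending only on $r$.
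\end{lemma}
\begin{proof}
A nontrivial finite $p$-group has nontrivial centre, so we may assume that $P$ is infinite. Let $U$ be a uniform open normal subgroup and $\mathfrak g=\mathbb Q_p\otimes U$ its Lie algebra. An abelian subalgebra of $\mathfrak g$ of dimension $d$ meets $U$ in a subgroup isomorphic to $\mathbb Z_p^d$, and therefore $d\leq r$.

If the soluble radical of $\mathfrak g$ is nonzero, let $\mathfrak a$ be the last nonzero term of its derived series. Otherwise put $\mathfrak a=\mathfrak g$. In this case $\mathfrak g$ is semisimple with Cartan subalgebras of dimension at most $r$, and there are only finitely many root systems of rank at most $r$. So in both cases $\mathfrak a$ is a nonzero $P$-invariant subspace of $r$-bounded dimension. The action of $P$ on the additive group $\mathfrak a\cap U$ has kernel of rank at most $r$ by $\mathcal C(r)$, and image of $r$-bounded rank by Lemma \ref{aut}(i).
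\end{proof}

For a pro-$p$ group $P$ with an automorphism $a$, let $\mathcal N$ denote the set of $a$-invariant open normal subgroups of $P$. The next proof is modelled on the Harder--Narasimhan filtration \cite{hn} and the measuring argument of Chermak and Delgado \cite{cd}.

\begin{lemma}\label{weight}
Let $P$ be a pro-$p$ group with an automorphism $a$ such that $a^q=1$ and $C=C_P(a)$ has rank at most $r$. For any $\kappa>0$ there is an $a$-invariant normal subgroup $K$ such that $P/K$ has finite rank and, for all $N\in\mathcal N$,
$$\kappa\log|C:C\cap N|-\log|P:N|\leq\kappa\log|C:C\cap K|.$$
\textup{(}The right-hand side may be infinite.\textup{)}
\end{lemma}
\begin{proof}
For a finite $a$-invariant section $X$ of $P$ put
$$\mu(X)=\kappa\log|C_X(a)|-\log|X|.$$
By Lemma \ref{cc}, $\mu$ is additive in extensions and the left-hand side of the required inequality is $\mu(P/N)$. Call $N\in\mathcal N$ \emph{good} if $\mu(M/N)\geq0$ whenever $N\leq M\in\mathcal N$. Let $K$ be the intersection of all good subgroups. Given $N\in\mathcal N$, choose $M\in\mathcal N$ containing $N$ with $\mu(P/M)$ maximal. Then $M$ is good, so $\mu(P/N)\leq\mu(P/M)\leq\kappa\log|C:C\cap K|$.

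If $N_1$ and $N_2$ are good, then so is $N_1\cap N_2$, because $M/(N_1\cap N_2)$ has a series with factors $MN_1/N_1$ and $(M\cap N_1)N_2/N_2$. Hence it remains to bound the rank of $Q=P/N$ uniformly for good $N$.

Let $A$ be a maximal abelian normal subgroup of $Q$, and let $X$ be the product of the images of $\Omega_1(A)$ under $\langle a\rangle$. Then $X$ is normal and $a$-invariant, and has a normal series with $q$ elementary abelian factors. Thus $\log|C_X(a)|\leq qr$. Since $\mu(X)\geq0$, we get $\log|X|\leq\kappa qr$, so $A$ has rank at most $\kappa qr$. As $A=C_Q(A)$, Lemma \ref{aut}(i) shows that $Q$ has $(\kappa,q,r)$-bounded rank.
\end{proof}

We next adapt Theorem \ref{hig} to an algebra with few fixed points. The idea of removing fixed points by boundedly many linear conditions comes from Khukhro's work \cite{kh90}. The last paragraph of the proof is the argument of Klyachko and Melnikova \cite{klme} for a theorem of Khukhro and Makarenko \cite{khma}.

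\begin{lemma}\label{lie}
Let $L$ be a finite Lie algebra over $\mathbb F_p$, nilpotent of class at most $n$, and let $V$ be a finite $L$-module. Let a group $\Gamma$ act on $L$ and $V$, and suppose that $a\in\Gamma$ satisfies $a^q=1$, $\dim C_L(a)\leq m$ and $C_V(a)=0$. Then $VJ^{h^2}=0$ for some $\Gamma$-invariant ideal $J$ of $(q,m,n)$-bounded codimension in $L$.
\end{lemma}
\begin{proof}
Put $b=mh(qh)^h$ and $c=b+b^2+\dots+b^n$. Let $R$ be the intersection of all ideals of codimension at most $c$. Every subalgebra $A$ of codimension at most $b$ contains $R$. Indeed, let $e_1,\dots,e_b$ span a complement to $A$. The elements $x$ such that all commutators $[x,e_{i_1},\dots,e_{i_k}]$ with $0\leq k<n$ lie in $A$ form a subspace of codimension at most $c$. The ideal they generate lies in $A$, since the enveloping algebra of $L$ is spanned by products of elements $e_i$ followed by elements of $A$.

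We claim that $VR^h=0$. Call a sequence $y_1,\dots,y_k$ in $L$ \emph{admissible} if the map $\tau=1+a+\dots+a^{q-1}$ kills all commutators
$$[y_{i_1}^{a_1},\dots,y_{i_s}^{a_s}]\qquad(s\geq1,\ \ a_j\in\langle a\rangle,\ \ i_1,\dots,i_s\text{ distinct}).$$
For $k\leq h$ there are at most $h(qh)^h$ such expressions, and $\tau$ takes values in $C_L(a)$. So the elements $y_k$ extending a given admissible sequence $y_1,\dots,y_{k-1}$ to an admissible one form a subspace of codimension at most $b$.

Consider the submodules $U_i=\{v\in V\mid vR^i=0\}$, and suppose that some $v$ lies outside $U_h$. If $w\notin U_{i+1}$, then $\{y\in L\mid wy\in U_i\}$ is a subalgebra not containing $R$, so its codimension exceeds $b$. We can therefore choose, one term at a time, an admissible sequence $y_1,\dots,y_h$ with $vy_1\cdots y_k\notin U_{h-k}$ for each $k$. In particular $vy_1\cdots y_h\neq0$.

Let $T=\mathbb F_p[t_1,\dots,t_h]/(t_1^2,\dots,t_h^2)$, with $a$ acting trivially on $T$. By admissibility, $\tau$ kills the subalgebra of $L\otimes T$ generated by the $\langle a\rangle$-orbits of the elements $y_i\otimes t_i$. As $p\neq q$, this subalgebra has no nonzero fixed points. Theorem \ref{hig}, applied to its action on $V\otimes T$, gives $vy_1\cdots y_h\otimes t_1\cdots t_h=0$. This contradiction proves the claim.

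Some intersection of at most $m$ ideals of codimension at most $c$ meets $C_L(a)$ exactly in $C_R(a)$. Intersecting its images under $\langle a\rangle$, we get an $a$-invariant ideal $B\supseteq R$ of codimension at most $qmc$ with $C_{B/R}(a)=0$. Theorem \ref{hig} applies to the action of $B/R$ on each of the $h$ factors $U_{i+1}/U_i$. Hence $VB^g=0$, where $g=h^2$.

Finally, starting from $B_0=B$, we construct ideals $B_k$ and $\Gamma$-invariant ideals $S_k$, all of bounded codimension, such that
$$VS_1\cdots S_kB_k^{\,g-k}=0\qquad(0\leq k\leq g).$$
If this holds for some $k<g$, it also holds with any $\Gamma$-image of $B_k$ in place of $B_k$. The sum $S_{k+1}$ of all these images is already the sum of at most $1+\dim L/B_k$ of them. Taking $B_{k+1}$ to be the intersection of the latter gives the equation for $k+1$. Now put $J=S_1\cap\dots\cap S_g$.
\end{proof}

The following lemma takes the place of Khukhro's theorem.

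\begin{lemma}\label{key}
Let $P$ be a pro-$p$ group satisfying $\mathcal C(r)$, with an automorphism $a$ such that $a^q=1$ and $C=C_P(a)$ has rank at most $r$. Then $P$ has finite rank.
\end{lemma}
\begin{proof}
We use induction on $\dim C$. Every finite quotient of $P$ is an image of a finitely generated $a$-invariant subgroup. If all these subgroups have finite rank, then $P$ has rank at most $f(r)$ by Lemma \ref{unif}. So we may assume that $P$ is finitely generated.

Put $n=h^3$, and let $\lambda$ be an integer exceeding the bound of Lemma \ref{lie} for $m=rn$. Take $K$ as in Lemma \ref{weight} with $\kappa=\lambda n$. If $|C:C\cap K|$ is infinite, then $K$ has finite rank by induction, and hence so does $P$. Assume that this index is finite. For $N\in\mathcal N$ put
$$\nu(N)=\lambda\sum_{i=1}^n\log|C:C\cap D_i(N)|-\log|P:N|.$$
The factors of the Zassenhaus series are elementary abelian, so each logarithm in the sum exceeds $\log|C:C\cap N|$ by at most $rn$. By Lemma \ref{weight} the integers $\nu(N)$ are bounded above. Fix $N$ with $\nu(N)$ maximal. If $M\in\mathcal N$, $M\leq N$ and $\log|N:M|<\lambda$, then
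\begin{equation}\label{stable}
C\cap D_i(M)=C\cap D_i(N)\qquad(1\leq i\leq n),
\end{equation}
since otherwise $\nu(M)>\nu(N)$.

Write $D_i=D_i(N)$ and $L_i=D_i/D_{i+1}$, and put $s=(r+1)(n+1)$. The group $D_s/D_{2s}$ is elementary abelian, so $a$ has at most $p^r$ fixed points in it. Thus at most $r$ of the spaces $L_s,\dots,L_{2s-1}$ contain nonzero fixed points, and some $n+1$ consecutive ones $L_t,\dots,L_{t+n}$ contain none. Regard
$$L=L_1\oplus\dots\oplus L_n\quad\text{and}\quad V=L_t\oplus\dots\oplus L_{t+n}$$
as a Lie algebra and a module for it, in each case factoring out all higher degrees. The group $\Gamma=P\rtimes\langle a\rangle$ acts on both, with $\dim C_L(a)\leq rn$ and $C_V(a)=0$. Let $J$ be the ideal given by Lemma \ref{lie}, and let $M$ be the preimage of $J\cap L_1$ in $N$. Then $M\in\mathcal N$ and $\log|N:M|<\lambda$, so \eqref{stable} holds.

Let $I$ be the ideal of all elements of $L$ annihilating each of the $h^2$ factors of the series
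$$V\supseteq VJ\supseteq\dots\supseteq VJ^{h^2}=0.$$
It is $a$-invariant and contains $J$. For $j\leq n$ the image of $\gamma_j(M)$ in $L_j$ lies in $J$. By \eqref{ad} it follows that for $i\leq n$ the image of $D_i(M)$ in $L_i$ lies in $I$. Now \eqref{stable} shows that $C_L(a)\subseteq I$, that is, $C_{L/I}(a)=0$. Applying Theorem \ref{hig} to each factor of the series, we obtain $VL^{h^3}=0$.

As $n=h^3$, all commutators of weight $t+n$ in elements of $L_1$ vanish in $L_{t+n}$. Hence $\gamma_i(N)\leq D_{i+1}$ for $i\geq t+n$. If such an $i$ is prime to $p$, then $D_i=\gamma_i(N)D_{i+1}=D_{i+1}$. By Theorem \ref{laz} the open subgroup $N$ has finite rank, and so does $P$.
\end{proof}

The first paragraph of the next proof follows \cite{shu}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G$ is not a pro-$p$ group for any $p$. Fix a prime $p$ and an open normal subgroup $N$ whose index is divisible by a prime $q\neq p$. Let $P$ be a Sylow $p$-subgroup of $N$. The Frattini argument gives $G=N_G(P)N$, so $P$ is normalized by a subgroup $\langle a\rangle$ that either has order $q$ or is isomorphic to $\mathbb Z_q$. In the first case $P$ has finite rank by Lemma \ref{key}. In the second, each open normal subgroup $U$ of $G$ contains a nontrivial $x\in\langle a\rangle$. By Lemma \ref{cc}, $P/(P\cap U)$ is an image of $C_P(x)$, so $P$ has rank at most $r$.

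Since $P$ is open in a Sylow $p$-subgroup of $G$, Lemma \ref{unif} now shows that
\begin{equation}\label{sylow}
\text{every Sylow subgroup of $G$ has rank at most $f(r)$.}
\end{equation}
Any subgroup of $G$ is generated by its Sylow subgroups, taken one for each prime. So if $\pi(G)$ is finite, then $G$ has rank at most $|\pi(G)|f(r)$.

Suppose that $\pi(G)$ is infinite, and let $N$ now be any open normal subgroup. Choose $p\in\pi(G)$ not dividing $|G:N|$, a Sylow $p$-subgroup $P$ of $G$, and put $X=N_G(P)$. Then $1\neq P\leq N$ and $G=XN$, so $G/N$ is a quotient of the pro-$p'$ group $X/P$. Let $Y$ be the kernel of the action of $X$ on $P/\Phi(P)$. By \eqref{sylow} and Lemma \ref{aut}(ii), $X/Y$ has $r$-bounded rank. If $q\neq p$ and $y\in Y$ is a $q$-element, then $P=C_P(y)\Phi(P)$, so $y$ centralizes $P$. Hence $Y=PC_G(P)$, and $Y/P$ has rank at most $r$. Thus $G/N$ has $r$-bounded rank for every $N$, and therefore $G$ has $r$-bounded rank.
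\end{proof}

\section{Proof of Theorem \ref{main2}}

Only here do we use the classification. Guralnick \cite{gu} and Lucchini \cite{lu} proved that a finite group whose Sylow subgroups are all $d$-generated is $(d+1)$-generated.

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{sylow}, their theorem applies with $d=f(r)$ to every subgroup of every finite continuous quotient of $G$. So $G$ has rank at most $f(r)+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cd} A. Chermak and A. Delgado, A measuring argument for finite groups, Proc. Amer. Math. Soc. {\bf 107} (1989), 907--914.

\bibitem{ddms} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, Analytic pro-$p$ groups, 2nd ed., Cambridge University Press, 1999.

\bibitem{gu} R. M. Guralnick, On the number of generators of a finite group, Arch. Math. {\bf 53} (1989), 521--523.

\bibitem{hn} G. Harder and M. S. Narasimhan, On the cohomology groups of moduli spaces of vector bundles on curves, Math. Ann. {\bf 212} (1975), 215--248.

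\bibitem{higman} G. Higman, Groups and rings having automorphisms without non-trivial fixed elements, J. London Math. Soc. {\bf 32} (1957), 321--334.

\bibitem{isaacs} I. M. Isaacs, Character theory of finite groups, Academic Press, 1976.

\bibitem{kh90} E. I. Khukhro, Groups and Lie rings admitting an almost regular automorphism of prime order, Mat. Sb. {\bf 181} (1990), 1207--1219.

\bibitem{khbook} E. I. Khukhro, Nilpotent groups and their automorphisms, de Gruyter, 1993.

\bibitem{khukhro} E. I. Khukhro, Groups with an automorphism of prime order that is almost regular in the sense of rank, J. London Math. Soc. {\bf 77} (2008), 130--148.

\bibitem{khma} E. I. Khukhro and N. Yu. Makarenko, Large characteristic subgroups satisfying multilinear commutator identities, J. London Math. Soc. {\bf 75} (2007), 635--646.

\bibitem{klme} A. A. Klyachko and Yu. B. Melnikova, A short proof of the Khukhro--Makarenko theorem on large characteristic subgroups with laws, arXiv:0805.2747.

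\bibitem{lu} A. Lucchini, A bound on the number of generators of a finite group, Arch. Math. {\bf 53} (1989), 313--317.

\bibitem{rz} L. Ribes and P. Zalesskii, Profinite groups, 2nd ed., Springer, 2010.

\bibitem{rose} J. E. Roseblade, On groups in which every subgroup is subnormal, J. Algebra {\bf 2} (1965), 402--412.

\bibitem{acn} P. Shumyatsky, Profinite groups with pronilpotent centralizers, arXiv:1809.04462.

\bibitem{shu} P. Shumyatsky, On profinite groups in which centralizers have bounded rank, arXiv:2004.05977.

\bibitem{shuthi} P. Shumyatsky and A. Thillaisundaram, Profinite groups with soluble centralisers, arXiv:2405.20964.

\bibitem{shuza} P. Shumyatsky and P. Zalesskii, Profinite groups in which centralizers are virtually procyclic, arXiv:1910.04838.

\end{thebibliography}

\end{document}
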